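\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{A Trace Argument for the Diagonal Dimension of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ddim}{Ddim}
\DeclareMathOperator{\Rdim}{Rdim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Olander's theorem that smooth projective curves of positive genus, over any field, have diagonal dimension $2$. The lower bound comes from computing one trace in two ways at the generic point of the diagonal.
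\end{abstract}

\section{Introduction}

We work over an arbitrary field $k$. Beilinson's resolution builds the structure sheaf of the diagonal of $\mathbf{P}^n_k$ from box products with $n$ cones, and one can ask how many cones are needed on other varieties. To count them, write $\langle T \rangle_1$ for the direct summands of finite sums of shifts of an object $T$, and $\langle T \rangle_{n+1}$ for the direct summands of cones of morphisms from an object of $\langle T \rangle_n$ to an object of $\langle T \rangle_1$. For $X$ smooth and projective over $k$, the \emph{Rouquier dimension} \cite{Rou} and the \emph{diagonal dimension} \cite{BF} are
\begin{align*}
\Rdim(X) &= \min \{ n : D_{perf}(X) = \langle G \rangle_{n+1} \text{ for some } G \in D_{perf}(X) \}, \\
\Ddim(X) &= \min \{ n : \cO_\Delta \in \langle G \boxtimes H \rangle_{n+1} \text{ for some } G, H \in D_{perf}(X) \},
\end{align*}
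where $G \boxtimes H = pr_1^* G \otimes^{\mathbf{L}} pr_2^* H$ on $X \times X = X \times_k X$. They satisfy
$$
\dim(X) \leq \Rdim(X) \leq \Ddim(X) \leq 2 \dim(X),
$$
see \cite{EL}.

Orlov \cite{Orl} proved that the first inequality is an equality for curves and conjectured that it always is; see \cite{KP} for recent progress. Elagin and Lunts \cite[Conjecture 4.16]{EL} predicted that the diagonal dimension behaves differently: a smooth projective curve with $H^1(X, \cO_X) \neq 0$ should have
$$
\Ddim(X) = 2.
$$
This was established by Olander \cite{Ola}, whose proof is the only earlier one we know. He passes from complexes to vector bundles in six steps, cuts the bundles down using their Harder--Narasimhan filtrations, and finishes with a slope comparison in genus at least $2$ and an additional constant rank argument in genus $1$.

Here we reprove his result, stated below as Theorem \ref{theorem-main}, without semistability and without distinguishing cases. We localize at the generic point $\xi$ of the diagonal, where torsion sheaves on $X$ disappear and box products become graded free modules. The only preparation we need is the following lemma. Its two ingredients, splitting complexes on a curve and extending a morphism by zero, are also used in \cite{Ola}.

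\begin{lemma}
\label{lemma-setup}
Suppose $X$ is a connected smooth projective curve with $\Ddim(X) \leq 1$, and put $\Lambda = \cO_{X \times X, \xi}$. Then $\cO_\Delta$ is a direct summand of the cone of an endomorphism of an object
$$
P = (\cV \boxtimes \cV^\vee) \oplus N,
$$
where $\cV$ is a vector bundle on $X$ and the stalk $N_\xi$ is a finite direct sum of shifts $\Lambda[n]$ with $n \neq 0$.
\end{lemma}

\begin{proof}
By definition, $\cO_\Delta$ is a summand of the cone of some $A \to B$, where $A$ and $B$ are summands of a finite sum $Q$ of shifts of some $G \boxtimes H$. A perfect complex on a smooth curve is a sum of shifts of vector bundles and torsion sheaves, so $Q$ is a finite sum of terms $(\mathcal{E} \boxtimes \mathcal{F})[n]$ with each of $\mathcal{E}, \mathcal{F}$ locally free or torsion. Let $\mathcal{E}_j \boxtimes \mathcal{F}_j$ be the terms with $n = 0$ and both factors locally free, and let $N$ be the sum of the others. A term with a torsion factor vanishes at $\xi$, so $N_\xi$ has the stated form. Set $\cV = \bigoplus_j (\mathcal{E}_j \oplus \mathcal{F}_j^\vee)$. Then $Q$, and hence each of $A$ and $B$, is a summand of $P$, and the cone of $A \to B$ is a summand of the cone of the composite $P \to A \to B \to P$.
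\end{proof}

In Section \ref{section-reduction} we use a nonzero global $1$-form to turn this situation into a few linear equations over $\Lambda$. In Section \ref{section-trace} we deduce from them that a certain trace is a uniformizer of $\Lambda$. But this trace is built from global endomorphisms of $\cV$, and it is a constant because $\End(\cV)$ is finite-dimensional.

The argument was suggested by two known ideas, although it depends on neither. Our trace is a version of the map $v \otimes w \mapsto \tr(v \, dw)$ from Hochschild chains of a matrix algebra to differential forms, see \cite[Chapter 1]{Lod}. That it should be constant was suggested by the isotropy of Lusztig's nilpotent variety of a quiver \cite{Lus}.

\section{Reduction to Linear Algebra}
\label{section-reduction}

Throughout this section $k$ is algebraically closed and $X$ is a connected smooth projective curve with function field $K$. The ring $\Lambda = \cO_{X \times X, \xi}$ is a discrete valuation ring. Its maximal ideal $\fm$ is the stalk of the ideal sheaf $\mathcal{I}$ of the diagonal, so $\Lambda / \fm = K$, and $\fm / \fm^2$ is the generic fiber of $\mathcal{I}/\mathcal{I}^2 = \Omega^1_X$.

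Let $\cV$ be a vector bundle on $X$ with generic fiber $V$, and put
$$
\cW = \cV \boxtimes \cV^\vee = \mathcal{H}om(pr_2^* \cV, pr_1^* \cV).
$$
The restriction of $\cW$ to the diagonal is $\mathcal{E}nd(\cV)$. Thus every $z \in \cW_\xi$ has a reduction $\bar{z} \in \End_K(V)$ modulo $\fm$. We regard the algebra $\End(\cV)$ of global endomorphisms as a $k$-subalgebra of $\End_K(V)$.

\begin{prop}
\label{prop-equations}
Suppose $H^0(X, \Omega^1_X) \neq 0$ and $\Ddim(X) \leq 1$. Then for some vector bundle $\cV$ there are morphisms $\psi : \cW \to \cW$ and $b : \cW \to \cO_\Delta$, a uniformizer $t \in \Lambda$, and elements $x, y \in \cW_\xi$ such that, on stalks at $\xi$,
\begin{equation}
\label{equation-relations}
b \psi = 0, \qquad \psi(x) = ty, \qquad b(y) = 1, \qquad \bar{x} \in \End(\cV).
\end{equation}
\end{prop}

\begin{proof}
Choose a nonzero $\eta \in H^0(X, \Omega^1_X)$ and an element $t \in \fm$ whose class in $\fm / \fm^2$ is $\eta$. Then $t$ is a uniformizer. Lemma \ref{lemma-setup} gives $P = \cW \oplus N$, a distinguished triangle
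$$
P \xrightarrow{\varphi} P \to C \to P[1],
$$
and morphisms $i : \cO_\Delta \to C$ and $p : C \to \cO_\Delta$ with $pi = \mathrm{id}$. Let $\psi : \cW \to \cW$ be the corresponding component of $\varphi$, and consider the composites
$$
a : \cO_\Delta \xrightarrow{i} C \to P[1] \to \cW[1], \qquad b : \cW \to P \to C \xrightarrow{p} \cO_\Delta .
$$

Now take stalks at $\xi$. The object $P_\xi$ is a bounded complex $M$ of free $\Lambda$-modules with zero differential and $M^0 = \cW_\xi$. So $\varphi$ becomes a map of graded modules, equal to $\psi$ in degree $0$. Consecutive maps in a triangle compose to zero, whence $b \psi = 0$. We may identify the localized triangle with the mapping cone triangle, in which
$$
C_\xi^n = M^n \oplus M^{n+1}, \qquad d(m, m') = (\varphi(m'), 0).
$$

The stalk $K$ of $\cO_\Delta$ has the free resolution $\fm \to \Lambda$, in degrees $-1$ and $0$. Represent $i_\xi$ by a chain map out of this resolution, say
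$$
t \mapsto (y_{-1}, x) \in M^{-1} \oplus M^0, \qquad 1 \mapsto (y, x_1) \in M^0 \oplus M^1 .
$$
Compatibility with the differentials says $(\psi(x), 0) = (ty, tx_1)$. Therefore $\psi(x) = ty$ and, as $M^1$ is free, $x_1 = 0$. So $H^0(i_\xi)(1)$ is the class of $(y, 0)$, and $pi = \mathrm{id}$ gives $b(y) = 1$.

Finally, the resolution $\mathcal{I} \to \cO_{X \times X}$ shows that the cohomology sheaf $\mathcal{H}^{-1}(L\Delta^* \cO_\Delta)$ is $\mathcal{I}/\mathcal{I}^2$. Thus $a$ induces a morphism of sheaves on all of $X$,
$$
\mathcal{H}^{-1}(L\Delta^* a) : \Omega^1_X \to \mathcal{E}nd(\cV).
$$
Up to the sign convention for cones, $a_\xi$ is the chain map given by $\fm \to M^0$, $t \mapsto x$. Tensoring it with $K$, we see that $\pm \bar{x}$ is the image of the global section $\eta$. Hence $\bar{x} \in \End(\cV)$.
\end{proof}

\section{The Trace Argument}
\label{section-trace}

We can now prove the main result.

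\begin{thm}[Olander]
\label{theorem-main}
Over any field $k$, every smooth projective curve $X$ with $H^1(X, \cO_X) \neq 0$ satisfies $\Ddim(X) = 2$.
\end{thm}

We will choose our basis by means of a standard consequence of Wedderburn's theorem.

\begin{lemma}
\label{lemma-triangular}
Let $K$ be a field extension of an algebraically closed field $k$, let $V$ be a finite-dimensional $K$-vector space, and let $R \subset \End_K(V)$ be a $k$-subalgebra with $\dim_k R < \infty$. Then in some $K$-basis of $V$, the elements of $R$ are simultaneously block upper triangular, and their diagonal blocks have entries in $k$.
\end{lemma}

\begin{proof}
The radical $J$ of $R$ is nilpotent, and $R/J \cong \prod_i \Mat_{n_i}(k)$. Take a composition series of $V$ as a module over $R \otimes_k K$. The nilpotent ideal $J \otimes_k K$ kills each composition factor, which is therefore a simple module over $\prod_i \Mat_{n_i}(K)$. So each factor is one of the standard modules $K^{n_i}$, on which $R$ acts through $\Mat_{n_i}(k)$. Lift the standard bases of the factors to $V$.
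\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-main}]
\underline{Lower bound.} Suppose $\Ddim(X) \leq 1$. Some connected component $Y$ of $X_{\bar{k}}$ has $H^1(Y, \cO_Y) \neq 0$. Pullback along the flat morphism $Y \times_{\bar{k}} Y \to X \times_k X$ preserves box products and the structure sheaf of the diagonal, so $Y$ has diagonal dimension at most $1$ over $\bar{k}$. We may thus assume that $k$ is algebraically closed and $X$ is connected. By Serre duality $H^0(X, \Omega^1_X) \neq 0$, and Proposition \ref{prop-equations} provides $\cV, \psi, b, t, x, y$ satisfying (\ref{equation-relations}).

As $X$ is projective, $R = \End(\cV)$ is finite-dimensional over $k$. Choose a basis of $V$ as in Lemma \ref{lemma-triangular}. It identifies $\End_K(V)$ with $\Mat_n(K)$ and $\cW_\xi$ with $\Mat_n(\Lambda)$, where $n$ is the rank of $\cV$. The two projections give $k$-algebra maps $K \to \Lambda$, both of which are sections of $\Lambda \to K$. For $u \in \Mat_n(K)$, write $u', u'' \in \Mat_n(\Lambda)$ for its images under the first and the second. If $u, v \in R$, then $u'$ and $v''$ are block upper triangular with constant diagonal blocks, so
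\begin{equation}
\label{equation-constant}
\tr(u' v'') \in k \qquad \text{for all } u, v \in R.
\end{equation}

We express $\bar{x}$, $b$ and $\psi$ in terms of $R$. Put $r = \bar{x} \in R$. The morphism $b$ factors through a morphism $\mathcal{E}nd(\cV) \to \cO_X$, and the trace pairing on $\mathcal{E}nd(\cV)$ is perfect in every characteristic, so there is $s \in R$ with $b(z) = \tr(s \bar{z})$ for all $z \in \cW_\xi$. By the K\"unneth formula, $\psi$ is a finite sum $\sum_j u_j \boxtimes v_j^\vee$ with $u_j, v_j \in R$; that is, $\psi(z) = \sum_j u_j' z v_j''$. Now consider
$$
f = \tr\big(s' \, \psi(r')\big) \in \Lambda .
$$
On the one hand, (\ref{equation-constant}) gives
$$
f = \sum_j \tr\big( (s u_j r)' \, v_j'' \big) \in k .
$$
On the other hand, $r'$ and $x$ have the same reduction, so $r' = x + tz$ for some $z \in \cW_\xi$. Since $\psi(x) = ty$, we get
$$
f = t \cdot \tr\big( s' (y + \psi(z)) \big),
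$$
and the second factor reduces modulo $\fm$ to $b(y) + b\psi(z) = 1$. So $f$ is both a constant and a uniformizer of $\Lambda$, which is absurd. Hence $\Ddim(X) \geq 2$.

\vspace{.5em}

\noindent \underline{Upper bound.} This is the classical argument (compare \cite[Proposition 7.9]{Rou}), which we include for completeness. The field $k$ is again arbitrary. Let $\mathcal{L}$ be an ample line bundle on $X$. Then $\mathcal{L} \boxtimes \mathcal{L}$ is ample, so there is an exact sequence
$$
0 \to \mathcal{K} \to \mathcal{P}_2 \to \mathcal{P}_1 \to \mathcal{P}_0 \to \cO_\Delta \to 0
$$
in which each $\mathcal{P}_i$ is a finite sum of copies of some $\mathcal{L}^{-m_i} \boxtimes \mathcal{L}^{-m_i}$. In the resulting triangle $\mathcal{P}_\bullet \to \cO_\Delta \to \mathcal{K}[3]$ the second map is zero, because $\mathrm{Ext}^3$ between coherent sheaves on a smooth projective surface vanishes by Serre duality. So $\cO_\Delta$ is a direct summand of the three-term complex $\mathcal{P}_\bullet$, which lies in $\langle G \boxtimes G \rangle_3$ for $G = \bigoplus_i \mathcal{L}^{-m_i}$. Hence $\Ddim(X) \leq 2$.
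\end{proof}

\end{document}
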